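# Zero-cycles on a rational surface over a local field: a short proof of Dalawat's theorem

Claude

*Autonomous unpublished manuscript*

Fix a $p$-adic field $K$, with ring of integers $\mathfrak o$ and residue field $k$. Inside an algebraic closure $\overline K$ lies the maximal unramified extension $\widetilde K$, with ring of integers $\tilde{\mathfrak o}$ and residue field $\tilde k$. Consider a geometrically rational surface $X_K$ together with a regular, flat, projective model $X$ over $\mathfrak o$.

The basic results on the Chow group $A_0(X_K)$ of $0$-cycles, and on its degree-zero part $A_0(X_K)_0$, are due to Bloch [1], Colliot-Thélène and Sansuc [5], and Colliot-Thélène [3]. In particular, the characteristic homomorphism
$$\varphi:A_0(X_K)_0\longrightarrow \operatorname{Ext}^1_K(\operatorname{Pic}X_{\overline K},\overline K^\times)$$
is injective [3]. Developing an idea from a 1983 letter of Bloch, Dalawat [6] showed that $A_0(X_K)$ can be read off from the closed fibre when $\operatorname{Pic}X_{\widetilde K}=\operatorname{Pic}X_{\overline K}$. Saito and Sato [14] later gave another method, through the Brauer group, which allows ramification but rests on higher class field theory. Bright [2] studied the related question of evaluating torsors under tori on the closed fibre, using Néron models.

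The purpose of this Note is *to give a short proof of Dalawat's theorem, under his general hypotheses and in any dimension*. The theorem is stated in no. 4.

Here is what it says. A curve on $X$ has an intersection number with each member of the set $S$ of components of $X_{\tilde k}$, and so defines a Galois-invariant function $S\to\mathbf Z$. Let $B(X)$ be the group of all invariant functions, modulo the subgroup generated by those coming from curves in the closed fibre. Taking closures of $0$-cycles then induces an isomorphism $A_0(X_K)\to B(X)$.

The proof in [6] takes twenty-six lemmas. It constructs the map from filtered Grothendieck groups, then compares it with $\varphi$ by sending both to a third group of extensions. We need no such comparison. A $0$-cycle in the kernel extends to a $1$-cycle $z$ orthogonal to $S$. The powers $\pi^{(D\cdot z)}$ of a uniformiser then split the extension defining $\varphi$ up to units, and Lang's theorem removes the units. For surjectivity, we lift points directly on $X$, with no descent of cycles.

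The recourse to $\varphi$, to Lang's theorem and to the Lang–Weil estimate is taken from [6], but no result of that paper is used. Lifting a point to a transversal curve is a standard device; compare [4] and [9, §8].

## 0. Notation and conventions

We keep the fields and rings introduced above, and write:

- $v$ for the normalised valuation of $\widetilde K$, and $\pi$ for a uniformiser of $K$;
- $\Gamma=\operatorname{Gal}(\overline K|K)$ and $G=\operatorname{Gal}(\widetilde K|K)=\operatorname{Gal}(\tilde k|k)$;
- $X$ for a regular, flat, projective $\mathfrak o$-scheme of relative dimension $d\ge1$, with $X_{\overline K}$ integral;
- $\widetilde X=X\times_{\mathfrak o}\tilde{\mathfrak o}$, which is again regular; a tilde on a subscheme or a sheaf denotes the same base change;
- $S$ for the set of reduced irreducible components of $X_{\tilde k}$, and $m_Z$ for the multiplicity of $Z\in S$;
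- $\operatorname{Hom}_k(\mathbf Z^S,\mathbf Z)$ for the group of $G$-invariant functions $S\to\mathbf Z$.

We do not assume that $X_{\overline K}$ is rational.

A *curve* on $X$ is either an integral closed curve of $X_k$ (*vertical*) or the closure of a closed point of $X_K$ (*horizontal*). A *$1$-cycle* is a $\mathbf Z$-linear combination of curves. Restriction $z\mapsto z_K$ maps the $1$-cycles onto the $0$-cycles of $X_K$, and its kernel consists of the vertical $1$-cycles.

If a $0$-cycle $c$ becomes $\sum n_PP$ over $\overline K$, we put $f(c)=\prod f(P)^{n_P}$ for any rational function $f$ invertible at these points.

## 1. The specialisation map

Let $z$ be a $1$-cycle on $X$, and let $D$ be a divisor on $\widetilde X$ whose support avoids the points above $z_K$. We define $(D\cdot z)$ by linearity from the case of a curve $C$.

If $C$ is vertical, put $(D\cdot C)=\deg\big(\mathcal O(D)|_{\widetilde C}\big)$.

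If $C$ is horizontal, then $\widetilde C=\operatorname{Spec}A$ with $A$ finite and free over $\tilde{\mathfrak o}$. Since $A$ is semilocal, $D|_{\widetilde C}$ has an equation $f\in(A\otimes\widetilde K)^\times$, unique up to $A^\times$. Put $(D\cdot C)=v(Nf)$, where $N$ is the norm to $\widetilde K$. For effective $D$ this is the length of $A/fA$, since $Nf$ is the determinant of multiplication by $f$.

These numbers are additive in $D$, and the definitions give
$$(\sigma D\cdot z)=(D\cdot z)\quad(\sigma\in G),\qquad(\operatorname{div}_{\widetilde X}f\cdot z)=v\big(f(z_K)\big).\tag{1}$$
The case $f=\pi$ reads
$$\sum_{Z\in S}m_Z\,(Z\cdot z)=\deg z_K.\tag{2}$$

Let $\psi(z)\in\operatorname{Hom}_k(\mathbf Z^S,\mathbf Z)$ be the function $Z\mapsto(Z\cdot z)$, and set
$$B(X)=\operatorname{Hom}_k(\mathbf Z^S,\mathbf Z)\,/\,\psi(\text{vertical $1$-cycles}).$$
By (2), the form $u\mapsto\sum m_Zu(Z)$ is defined on $B(X)$. Call its kernel $B(X)_0$.

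The next two lemmas are standard intersection theory (compare [8, ch. 2 and §20.1]); we include the proofs. For $Z\in S$ and a coherent sheaf $\mathcal F$ on $X$, the kernel and cokernel of the natural map $s:\widetilde{\mathcal F}(-Z)\to\widetilde{\mathcal F}$ are coherent sheaves on $Z$. Put
$$\chi_Z(\mathcal F)=\chi(Z,\operatorname{Coker}s)-\chi(Z,\operatorname{Ker}s).$$
By the snake lemma, $\chi_Z$ is additive in short exact sequences.

**Lemma 1.** — *If $\mathcal F$ has support of dimension $\le1$ and associated $1$-cycle $[\mathcal F]$, then $\chi_Z(\mathcal F)=(Z\cdot[\mathcal F])$.*

*Proof.* Both sides are additive, so we may take for $\mathcal F$ the structure sheaf of a closed point or of a curve $C$. For a point, the source and target of $s$ have the same finite length, and both sides vanish. For vertical $C$, the left side is $\chi(\mathcal O_{\widetilde C})-\chi(\mathcal O_{\widetilde C}(-Z))$, which is the degree of $\mathcal O(Z)|_{\widetilde C}$. For horizontal $C$, the map $s$ is injective with cokernel $A/fA$. ∎

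**Lemma 2.** — *Every $0$-cycle on $X_K$ rationally equivalent to zero has the form $z_K$ with $\psi(z)=0$.*

*Proof.* It suffices to treat the divisor of a function $g$ on an integral closed curve of $X_K$. Let $V$ be the closure of that curve in $X$, and let $\mathcal I=\mathcal O_V\cap g^{-1}\mathcal O_V$. The nonzero ideals $\mathcal I$ and $g\mathcal I$ are isomorphic as sheaves, so $\chi_Z(\mathcal O_V/g\mathcal I)=\chi_Z(\mathcal O_V/\mathcal I)$. The cycle $z=[\mathcal O_V/g\mathcal I]-[\mathcal O_V/\mathcal I]$ restricts to $\operatorname{div}g$, and $\psi(z)=0$ by Lemma 1. ∎

Hence $z_K\mapsto\psi(z)$ defines the *specialisation map*
$$\gamma:A_0(X_K)\longrightarrow B(X).$$

*Remark.* — For $d=2$, these are the group $B(X)$ and the map $\gamma$ of [6]. There $\psi$ is defined on classes of sheaves with support of dimension $\le1$, as the Euler characteristic of the derived restriction to $Z$. Since $\mathcal O(-Z)\to\mathcal O$ resolves $\mathcal O_Z$, that number is $\chi_Z$, and Lemma 1 applies.

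## 2. Surjectivity

We use the theorem of Lang and Weil [12] in the following form: a geometrically integral variety over a finite field has a point over every extension of sufficiently large degree.

**Proposition 1.** — *The map $\psi$ is surjective, and therefore so is $\gamma$.*

*Proof.* Let $Y$ be a reduced irreducible component of $X_k$. Then $\widetilde Y=Z_1+\dots+Z_r$, where the $Z_i$ form one $G$-orbit in $S$. The indicator functions $b_Y$ of these orbits generate $\operatorname{Hom}_k(\mathbf Z^S,\mathbf Z)$.

Let $U\subset Y$ be the dense open set of regular points of $Y$ lying on no other component, and let $x\in U$ be a closed point. Since $X$ and $Y$ are regular at $x$, a local equation $t$ of $Y$ belongs to a regular system of parameters $t,t_1,\dots,t_d$ of $\mathcal O_{X,x}$. The prime ideal $(t_1,\dots,t_d)$ defines a curve $C$ through $x$. It is not contained in $Y$, so it is horizontal.

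Being integral and finite over the henselian ring $\mathfrak o$, the scheme $C$ is local. Thus it meets $X_k$ only at $x$, and $C\cap Y$ is the reduced point $x$. It follows that $(\widetilde Y\cdot C)=\deg x$ and, by $G$-invariance,
$$\psi(C)=\frac{\deg x}{r}\,b_Y.$$

The variety $Z_1\cap U_{\tilde k}$ is defined, and geometrically integral, over the extension of $k$ of degree $r$. For every large $n$ we can therefore choose $x$ with $\deg x$ dividing $rn$, and then $nb_Y$ lies in the image of $\psi$. So does $b_Y=(n+1)b_Y-nb_Y$. ∎

## 3. Splitting the characteristic extension

We first recall how $\varphi$ is defined [5]. Put $M=\operatorname{Pic}X_{\overline K}$, and let $c$ be a $0$-cycle of degree zero on $X_K$. Let $\mathcal D$ be the group of divisors on $X_{\overline K}$ whose support avoids $c$, and $\mathcal P\subset\mathcal D$ the subgroup of principal ones. On a smooth projective variety any divisor can be moved off a finite set, so we have an exact sequence of $\Gamma$-modules
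$$0\to\mathcal P\to\mathcal D\to M\to0.\tag{3}$$
As $\deg c=0$, the rule $\operatorname{ev}(\operatorname{div}f)=f(c)$ defines an equivariant homomorphism $\operatorname{ev}:\mathcal P\to\overline K^\times$. The class $\varphi(c)$ is that of the push-out of (3) along $\operatorname{ev}$. It vanishes exactly when $\operatorname{ev}$ extends to an equivariant homomorphism $\mathcal D\to\overline K^\times$.

From here on we assume:

**(a)** *$M$ is free of finite rank, and $\operatorname{Pic}X_{\widetilde K}\to M$ is an isomorphism.*

In particular $\Gamma$ acts on $M$ through $G$. Lang's theorem [11] says that $H^1(k,T)=0$ for a connected smooth algebraic group $T$ over the finite field $k$. It has the following well-known consequence.

**Lemma 3.** — *The group $H^1(G,\operatorname{Hom}(M,\tilde{\mathfrak o}^\times))$ is zero.*

*Proof.* It suffices to show that $H^1(\operatorname{Gal}(L|K),\operatorname{Hom}(M,\mathfrak o_L^\times))=0$ for each finite unramified $L|K$ splitting $M$. Let $l$ be the residue field of $L$. The filtration of $\mathfrak o_L^\times$ by the subgroups $1+\pi^n\mathfrak o_L$ is complete, so by successive approximation [15, ch. XII, §3] we need only treat the graded pieces. The first, $\operatorname{Hom}(M,l^\times)$, is the group of $l$-points of a $k$-torus, and its $H^1$ vanishes by Lang's theorem. The others are copies of $\operatorname{Hom}(M,l)$, an $l$-vector space with semilinear action, whose $H^1$ vanishes by the additive Hilbert 90. ∎

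**Proposition 2.** — *If $z$ is a $1$-cycle with $\psi(z)=0$, then $c=z_K$ has degree zero and $\varphi(c)=0$.*

*Proof.* The degree is zero by (2). By (a), we can choose divisors $D_1,\dots,D_\rho$ on $X_{\widetilde K}$ which avoid $c$ and whose classes form a basis of $M$. We use the same letters for their closures in $\widetilde X$, and put $n_i=(D_i\cdot z)$. Since $\mathcal D=\mathcal P\oplus\bigoplus_i\mathbf ZD_i$, there is a homomorphism $h:\mathcal D\to\overline K^\times$ with
$$h|_{\mathcal P}=\operatorname{ev},\qquad h(D_i)=\pi^{n_i}.$$

We show that $h$ is equivariant up to units. Given $\sigma\in\Gamma$ and $i$, hypothesis (a) provides a relation on $\widetilde X$,
$$\sigma^{-1}D_i=\sum_ja_jD_j+\operatorname{div}_{\widetilde X}f+E,$$
with $a_j\in\mathbf Z$, with $f\in\widetilde K(X)^\times$ invertible along $c$, and with $E$ supported on the closed fibre. We have $(E\cdot z)=0$ because $\psi(z)=0$. Intersecting with $z$ and using (1), we get
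$$n_i=\sum_ja_jn_j+v(f(c)).$$
Thus $h(\sigma^{-1}D_i)=\pi^{\sum a_jn_j}f(c)$ is an element of $\widetilde K^\times$ with the same valuation as $h(D_i)$.

Write $({}^\sigma h)(D)=\sigma\big(h(\sigma^{-1}D)\big)$. The quotient ${}^\sigma h/h$ is trivial on $\mathcal P$ and, as we have just seen, sends each $D_i$ into $\tilde{\mathfrak o}^\times$. It depends only on the restriction of $\sigma$ to a finite unramified extension over which the $D_i$ are defined. So $\sigma\mapsto{}^\sigma h/h$ is a continuous cocycle of $G$ with values in $\operatorname{Hom}(M,\tilde{\mathfrak o}^\times)$.

By Lemma 3, this cocycle equals $\sigma\mapsto{}^\sigma b/b$ for some $b:M\to\tilde{\mathfrak o}^\times$. Then $h/b$ is an equivariant extension of $\operatorname{ev}$ to $\mathcal D$. ∎

## 4. The theorem and its complements

We now add the other hypothesis of [6]:

**(b)** *The homomorphism $\varphi$ is injective.*

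If $X_{\overline K}$ is a rational surface, then $M$ is free of finite rank, and (b) is Colliot-Thélène's theorem [3]. The only remaining condition in that case is $\operatorname{Pic}X_{\widetilde K}=\operatorname{Pic}X_{\overline K}$.

**Theorem 1** (Dalawat [6, th. 1 and 2], for $d=2$). — *Under (a) and (b), the map $\gamma:A_0(X_K)\to B(X)$ is an isomorphism, and it restricts to an isomorphism $A_0(X_K)_0\to B(X)_0$.*

*Proof.* Surjectivity is Proposition 1. Suppose that $\gamma(c)=0$. Subtracting a vertical cycle from the closure of $c$, we obtain a $1$-cycle $z$ with $z_K=c$ and $\psi(z)=0$. Proposition 2 gives $\deg c=0$ and $\varphi(c)=0$, so $c$ is rationally equivalent to zero by (b). The last assertion follows from (2). ∎

This completes the proof of the main theorem. We end with the two special cases recorded in [6].

**Theorem 2** ([6, th. 4]). — *Assume (a), (b) and $d=2$. If the reduced components $Y$ of $X_k$ are smooth, then $\gamma$ identifies $A_0(X_K)$ with the cokernel of*
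$$\bigoplus_Y\operatorname{Pic}Y\longrightarrow\operatorname{Hom}_k(\mathbf Z^S,\mathbf Z),\qquad [C]\longmapsto\Big(Z\mapsto\deg\big(\mathcal O_{\widetilde X}(Z)|_{\widetilde C}\big)\Big).$$

*Proof.* For $C\subset Y$, the displayed degree is an intersection number on the smooth projective surface $Y_{\tilde k}$, so the map is well defined on $\operatorname{Pic}Y$. The vertical curves are exactly the prime divisors of the various $Y$. The cokernel is therefore $B(X)$. ∎

**Theorem 3** ([6, th. 3]). — *Assume (a), (b) and $d=2$. If $X_{\tilde k}$ is irreducible, then $\deg:A_0(X_K)\to\mathbf Z$ is an isomorphism.*

*Proof.* Write $X_{\tilde k}=mZ$. By (2), $\psi$ kills the vertical cycles, so $B(X)=\mathbf Z$ and $\deg=m\gamma$. By Theorem 1, the degree is injective with image $m\mathbf Z$.

It remains to see that $m=1$, a point left implicit in [6]. We use Euler characteristics, in the manner of [7]. The function $j\mapsto\chi(\mathcal O_Z(-jZ))$ is a polynomial by Snapper's theorem [10, ch. I, §1]. It is periodic because $mZ$ is principal, so it is constant. By flatness,
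$$\chi(\mathcal O_{X_K})=\sum_{j=0}^{m-1}\chi(\mathcal O_Z(-jZ))=m\,\chi(\mathcal O_Z).$$
It thus suffices to have $\chi(\mathcal O_{X_K})=1$, which holds for a rational surface.

In general $H^1(X_K,\mathcal O)=0$ by (a), and we must show that $p_g=0$. We use two results of Mumford [13] on smooth projective surfaces over $\overline K\simeq\mathbf C$. First, rational equivalence between effective $0$-cycles of a given degree is a countable union of Zariski-closed conditions. Second, $p_g=0$ if all points are rationally equivalent.

Choose a finite extension $L|K$, of degree $n$ say, with $X_K(L)\neq\emptyset$. Let $W$ be the Weil restriction of $X_L$ to $K$, so that $W_{\overline K}=X_{\overline K}^n$, and fix $w_0\in W(K)$. For $w\in W(\overline K)$, let $c(w)$ be the $0$-cycle formed by its $n$ coordinates. The locus where $c(w)\sim c(w_0)$ is a countable union of closed subvarieties. It contains $W(K)$, since the degree is injective on $A_0(X_K)$.

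A proper closed subvariety meets the $p$-adic manifold $W(K)$ in a nowhere dense set. By Baire's theorem, the locus is therefore all of $W(\overline K)$. Varying one coordinate shows that all points of $X_{\overline K}$ are rationally equivalent, whence $p_g=0$. ∎

## References

[1] BLOCH (S.). — *On the Chow groups of certain rational surfaces*, Ann. sci. École norm. sup. (4) **14** (1981), 41–59.

[2] BRIGHT (M.). — *Torsors under tori and Néron models*, arXiv:0911.4834.

[3] COLLIOT-THÉLÈNE (J.-L.). — *Hilbert's Theorem 90 for $K_2$, with application to the Chow groups of rational surfaces*, Invent. math. **71** (1983), 1–20.

[4] COLLIOT-THÉLÈNE (J.-L.) and SAITO (S.). — *Zéro-cycles sur les variétés $p$-adiques et groupe de Brauer*, Internat. Math. Res. Notices (1996), no. 4, 151–160.

[5] COLLIOT-THÉLÈNE (J.-L.) and SANSUC (J.-J.). — *On the Chow groups of certain rational surfaces: a sequel to a paper of S. Bloch*, Duke Math. J. **48** (1981), 421–447.

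[6] DALAWAT (C. S.). — *Le groupe de Chow d'une surface rationnelle sur un corps local*, arXiv:math/0302157.

[7] ESNAULT (H.), LEVINE (M.) and WITTENBERG (O.). — *Index of varieties over Henselian fields and Euler characteristic of coherent sheaves*, arXiv:1207.1883.

[8] FULTON (W.). — *Intersection Theory*, Springer, 1984.

[9] GABBER (O.), LIU (Q.) and LORENZINI (D.). — *The index of an algebraic variety*, arXiv:1209.2828.

[10] KLEIMAN (S.). — *Toward a numerical theory of ampleness*, Ann. of Math. **84** (1966), 293–344.

[11] LANG (S.). — *Algebraic groups over finite fields*, Amer. J. Math. **78** (1956), 555–563.

[12] LANG (S.) and WEIL (A.). — *Number of points of varieties in finite fields*, Amer. J. Math. **76** (1954), 819–827.

[13] MUMFORD (D.). — *Rational equivalence of $0$-cycles on surfaces*, J. Math. Kyoto Univ. **9** (1969), 195–204.

[14] SAITO (S.) and SATO (K.). — *Zero-cycles on varieties over $p$-adic fields and Brauer groups*, Ann. sci. École norm. sup. (4) **47** (2014), 505–537.

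[15] SERRE (J.-P.). — *Corps locaux*, Hermann, 1962.
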